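\documentclass[a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\DeclareMathOperator{\e}{e}
\DeclareMathOperator{\dist}{dist}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ii}{\mathrm i}

\title[The local limit theorem for binary and ternary digit sums]
{A short proof of the local limit theorem for binary and ternary digit sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $s_2$ and $s_3$ be the binary and ternary digit sums. Drmota and
Spiegelhofer proved a local limit theorem for $(s_2(3^Kn),s_3(n))$, $n<N$,
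uniformly for $K\ll\log N$, and a counterpart with the bases exchanged.
They deduced that almost every pair of positive integers has the form
$(s_2(n),s_3(n))$.

We give a short proof of both limit theorems. It rests on one lemma about
digits in a single base, obtained from the $p$-adic subspace theorem.
Neither linear forms in logarithms nor the known estimates for correlations
and Gowers norms of digit sums are needed.
\end{abstract}

\maketitle

\section{Introduction and main result}

Let $s_q(n)$ be the sum of the digits of $n$ in base $q$. The digits of a
random integer below a power of $q$ are independent. Accordingly, $s_q$ is
approximately normal on a long interval $[0,U)$, with mean, variance and
density
\[
\mu_q(U)=\frac{q-1}2\log_qU,\qquad
\sigma_q(U)^2=\frac{q^2-1}{12}\log_qU,\qquad
g_q(k;U)=\frac1{\sqrt{2\pi}\,\sigma_q(U)}
\exp\biggl(-\frac{(k-\mu_q(U))^2}{2\sigma_q(U)^2}\biggr).
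\]
Using Baker's theorem, Drmota~\cite{D} showed that digit sums in two coprime
bases are asymptotically independent, even locally. For the bases $2$ and
$3$ his result reads as follows.

\begin{theorem*}[Drmota 2001]
The proportion of $n<N$ with $s_2(n)=k_2$ and $s_3(n)=k_3$ equals
$g_2(k_2;N)g_3(k_3;N)+o(1/\log N)$, uniformly in $k_2$ and $k_3$.
\end{theorem*}

The means $\mu_2(N)$ and $\mu_3(N)$ are too far apart for this formula to
detect \emph{collisions}, the solutions of $s_2(n)=s_3(n)$. Approximate
collisions were found by Deshouillers, Habsieger, Laishram and
Landreau~\cite{DHLL} and by de la Bret\`eche, Stoll and
Tenenbaum~\cite{BST}. Spiegelhofer~\cite{S23} obtained exact ones among the
multiples of a power of $3$, where the two means can be made to agree.

\begin{theorem*}[Spiegelhofer 2023]
The set of collisions is infinite.
\end{theorem*}

Jelinek~\cite{J} has adapted that method to the equation
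$a\,s_p(n)=b\,s_q(n)$, and M\"ullner and Shubin~\cite{MS1,MS2} have extended
Drmota's theorem to primes and to any number of pairwise coprime bases.
Our subject is the main theorem of Drmota and
Spiegelhofer~\cite[Theorem~1.1]{DS}, which implies both results displayed
above. We write $\bar n\in\{0,1\}$ for the residue of $n$ modulo $2$.

\begin{theorem}[Drmota--Spiegelhofer]\label{thm_main}
Fix $C_0>0$. As $N\to\infty$, uniformly for integers $k_2,k_3\ge0$ and
$0\le K\le C_0\log N$,
\begin{equation}\label{eq_first}
\frac1N\#\bigl\{n<N: s_2(3^Kn)=k_2,\ s_3(n)=k_3\bigr\}
=g_2(k_2;3^KN)\,g_3(k_3;N)+o\Bigl(\frac1{\log N}\Bigr),
\end{equation}
and, if $K\ge1$,
\begin{equation}\label{eq_second}
\frac1N\#\bigl\{n<N: s_2(n)=k_2,\ s_3(2^Kn+\bar n)=k_3\bigr\}
=g_2(k_2;N)\,g_3(k_3;2^KN)+o\Bigl(\frac1{\log N}\Bigr).
\end{equation}
\end{theorem}

Formula~\eqref{eq_second} spells out the second half of the theorem, which
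is stated in words in~\cite{DS}. The condition $K\ge1$ is necessary there,
since $s_3(n+\bar n)$ is always even; the case without a multiplier is
covered by~\eqref{eq_first}. The two formulas together give the following
statement~\cite[Theorem~1.2]{DS}.

\begin{theorem}[Drmota--Spiegelhofer]\label{thm_values}
Fix $\lambda\ge1$. If $k_2$ and $k_3$ are sufficiently large integers with
$1/\lambda\le k_2/k_3\le\lambda$, then $(s_2(n),s_3(n))=(k_2,k_3)$ for
some $n$.
\end{theorem}

The purpose of this paper is to give a simpler proof of
Theorem~\ref{thm_main}. The only earlier proof known to us is the one
in~\cite{DS}. It uses Baker's theorem, several applications of the $p$-adic
subspace theorem, a correlation estimate for small $K$, and a Gowers norm
estimate for large $K$. Of these tools we keep only the subspace theorem,
and we use it in a single lemma. Beyond that we need only basic Fourier
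analysis, the central limit theorem for independent digits, and the method
of moments.

\subsection{Further directions}
The subspace theorem is ineffective, so we obtain no explicit error term.
For $K=0$ a nearly optimal one is known~\cite{MS2}, and it would be
interesting to have any explicit rate for $K\asymp\log N$. One may also ask
for a local limit theorem for $(s_2(3^Kn),s_3(2^Jn))$ with both exponents
large. Proposition~\ref{prp_decay} below covers this case, but our proof of
Proposition~\ref{prp_clt} does not.

\subsection{Auxiliary results}
We treat the two formulas together. Fix $C\ge1$. Let $M\ge2$ be an integer,
let $A_2$ be a power of $3$ and $A_3$ a power of $2$ (the value $1$ is
allowed), and let $a_2,a_3$ be integers such that
\begin{equation}\label{eq_range}
0\le a_q<A_q\le M^C\qquad(q=2,3).
\end{equation}
For $m$ uniformly distributed on $\{0,\dots,M-1\}$, put
\[
u_q(m)=A_qm+a_q,\qquad X_q=s_q(u_q(m)),\qquad
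X_q^*=\frac{X_q-\mu_q(A_qM)}{\sigma_q(A_qM)}.
\]
As in~\cite{D,DS}, the local theorem follows from a bound for the
characteristic function and a central limit theorem. Both hold uniformly in
the range~\eqref{eq_range}.

\begin{proposition}\label{prp_decay}
There is $c=c(C)>0$ such that, for all real $t_2,t_3$,
\[
\EE\e(t_2X_2+t_3X_3)\ll
\exp\bigl(-c\,(\|t_2\|^2+\|2t_3\|^2)\log M\bigr).
\]
\end{proposition}

\begin{proposition}\label{prp_clt}
Assume that $\min(A_2,A_3)\le2$. For fixed real $\xi_2,\xi_3$ and
$M\to\infty$,
\[
\EE\exp(\ii\xi_2X_2^*+\ii\xi_3X_3^*)
=\exp\bigl(-(\xi_2^2+\xi_3^2)/2\bigr)+o(1).
\]
\end{proposition}

Both propositions are derived from Lemma~\ref{lem_patterns}. It says that a
bounded number of blocks of digits in one base cannot distinguish a residue
class modulo a power of the other base from the set of all integers.

\begin{remark}
Several ideas are taken from earlier work. The vector to which we apply the
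subspace theorem is that of~\cite[Lemma~3.4]{DS}; Li~\cite{L} has a related
estimate for one or two frequencies. Smoothing digit conditions and
comparing moments is the method of Bassily and K\'atai~\cite{BK}. Removing
digits block by block with suitable shifts is due to
Spiegelhofer~\cite{S20}, builds on the carry argument of Mauduit and
Rivat~\cite{MR}, and is used in~\cite{DS,MS1}. M\"ullner and
Shubin~\cite[Section~1.2]{MS2} observe that, for $K=0$, Baker's theorem can
be replaced by a bound for sums of $S$-units if a small proportion of the
leading digits is discarded. We discard such digits too.

The savings come from three changes. First, we compare a residue class with
the full interval rather than with independent digits, so that the lowest
and highest digits need no separate treatment in
Lemma~\ref{lem_patterns}. Second, we choose the shifts so that the carries
form a generalized inner product, to which a short argument of Babai, Nisan
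and Szegedy~\cite{BNS} applies. This works for all $K$ and both bases at
once. Third, we obtain the independence of the two bases by conditioning on
a residue class, so that sums of binary and ternary frequencies never occur.
\end{remark}

\subsection{Plan of the paper}
Section~\ref{sec_deduction} deduces the theorems from the propositions.
Section~\ref{sec_dioph} proves the lemma on blocks of digits.
Sections~\ref{sec_decay} and~\ref{sec_clt}, which are independent of each
other, prove the propositions.

\begin{notation}
From now on $\{p,q\}=\{2,3\}$, in either order. We put
$\e(x)=\exp(2\pi\ii x)$, and $\|x\|$ is the distance from $x$ to $\ZZ$.
The digit of index $j$ in base $q$ is the coefficient of $q^j$. For positive
integers $D\le U$, let $\PP_{U,D,a}$ be the uniform distribution on
$\{0\le u<U:u\equiv a\bmod D\}$, and let $\PP_U=\PP_{U,1,0}$. Implied
constants may depend on the fixed parameters $C$, $C_0$, $\lambda$, $d$ and
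$\varepsilon$.
\end{notation}

\section{The two propositions imply Theorems~\ref{thm_main}
and~\ref{thm_values}}\label{sec_deduction}

Suppose that $A_3$ is even and $\min(A_2,A_3)\le2$. Since
$s_3(u)\equiv u\bmod2$, we have $X_3\equiv a_3\bmod 2$. Abbreviate
$\sigma_q=\sigma_q(A_qM)\asymp\sqrt{\log M}$ and
$y_q=(k_q-\mu_q(A_qM))/\sigma_q$, and let $\varphi$ be the characteristic
function of $(X_2^*,X_3^*)$. For integers $k_2,k_3$ with
$k_3\equiv a_3\bmod2$, the substitution $\xi_q=2\pi\sigma_qt_q$ gives
\begin{align*}
\PP(X_2=k_2,\,X_3=k_3)
&=2\int_{-1/2}^{1/2}\int_{-1/4}^{1/4}
\EE\e\bigl(t_2(X_2-k_2)+t_3(X_3-k_3)\bigr)\,dt_3\,dt_2\\
&=\frac{2}{4\pi^2\sigma_2\sigma_3}
\iint_R\varphi(\xi)\exp(-\ii\,\xi\cdot y)\,d\xi,
\end{align*}
where $R=[-\pi\sigma_2,\pi\sigma_2]\times[-\pi\sigma_3/2,\pi\sigma_3/2]$.
By Proposition~\ref{prp_decay} we have $\varphi(\xi)\ll\exp(-c'|\xi|^2)$ on
$R$, with $c'=c'(C)>0$. By Proposition~\ref{prp_clt} and dominated
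convergence, $\mathbf 1_R\varphi$ therefore tends to $\exp(-|\xi|^2/2)$ in
$L^1(\mathbb R^2)$, along every admissible sequence of parameters with
$M\to\infty$. Hence, uniformly,
\begin{equation}\label{eq_local}
\PP(X_2=k_2,\,X_3=k_3)=2\,g_2(k_2;A_2M)\,g_3(k_3;A_3M)+o(1/\log M).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $r\in\{0,1\}$ be the parity of $k_3$. Every $n$ counted
in~\eqref{eq_first} or~\eqref{eq_second} has the form $n=2m+r$ with
$0\le m<M=\lceil(N-r)/2\rceil$. Choose
\[
(A_2,a_2,A_3,a_3)=
\begin{cases}
\bigl(3^K,\ r(3^K-1)/2,\ 2,\ r\bigr)&\text{for \eqref{eq_first}},\\
\bigl(1,\ 0,\ 2^{K+1},\ r(2^K+1)\bigr)&\text{for \eqref{eq_second}}.
\end{cases}
\]
Then~\eqref{eq_range} holds with some $C=C(C_0)$, and $a_3\equiv k_3\bmod 2$.
In both cases the argument of $s_2$ is $2u_2(m)+r$ and the argument of $s_3$
is $u_3(m)$. By~\eqref{eq_local}, the proportion in question is
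\[
\frac MN\,\PP(X_2=k_2-r,\,X_3=k_3)
=g_2(k_2-r;A_2M)\,g_3(k_3;A_3M)+o(1/\log N).
\]
We have $g_q(k;U)\ll(\log U)^{-1/2}$, and the derivatives of $g_q(k;U)$ with
respect to $k$ and $\log U$ are $O(1/\log U)$. So the last product differs
from the asserted main term by $O((\log N)^{-3/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_values}]
If $3^{k_3}\le4^{k_2}$, take $N=3^{k_3}$ and the least $K\ge0$ with
$3^KN\ge4^{k_2}$. Then $K\ll\log N$, and the main term of~\eqref{eq_first}
is $\gg1/\log N$. For any $n$ counted there, $3^Kn$ has the required digit
sums. Otherwise take $N=4^{k_2}$ and the least $K\ge1$ with
$2^KN\ge3^{k_3}$, and let $r$ be the parity of $k_3$. In the same
way,~\eqref{eq_second} yields $n$ with $s_2(n)=k_2-r$ and
$s_3(2^Kn+\bar n)=k_3$. Then $\bar n=r$, and $2^Kn+r$ has the required digit
sums.
\end{proof}

\section{Diophantine properties}\label{sec_dioph}

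We use the following case of the $p$-adic subspace theorem~\cite{Sch}; see
also~\cite[Section~2]{B}. Here $|\cdot|_\infty$ is the usual absolute value,
and $|p|_p=1/p$.

\begin{theorem*}[Schmidt, Schlickewei]
Let $d\ge1$ and $\kappa>0$. For each $v\in\{\infty,2,3\}$ let
$L_{0,v},\dots,L_{d,v}$ be linearly independent linear forms in $d+1$
variables with rational coefficients. The nonzero vectors
$x=(x_0,\dots,x_d)\in\ZZ^{d+1}$ with
\[
\prod_{v\in\{\infty,2,3\}}\ \prod_{i=0}^d|L_{i,v}(x)|_v
\le\bigl(\max_i|x_i|\bigr)^{-\kappa}
\]
lie in finitely many proper linear subspaces of $\mathbb Q^{d+1}$.
\end{theorem*}

\begin{lemma}\label{lem_sparse}
For $d\ge1$ and $\varepsilon>0$ there is $\delta>0$ such that the following
holds for all large $U$. Let $D\le U$ be a power of $p$, and let
\begin{equation}\label{eq_sparse}
\theta=\sum_{i=1}^dh_iq^{-j_i},\qquad h_i,j_i\in\ZZ,\quad
|h_i|\le U^\delta,\quad 1\le q^{j_i}\le qU.
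\end{equation}
If $\|D\theta\|\le U^{-\varepsilon}$, then
$\|\theta\|\le U^{-\varepsilon}/D$.
\end{lemma}

\begin{proof}
It suffices to show that $D$ divides the integer $H$ nearest to $D\theta$.
If no $\delta$ works, there is a sequence of examples with $D\nmid H$ and
\begin{equation}\label{eq_sequence}
U\to\infty,\qquad |h_i|\le U^{o(1)},\qquad D\theta-H=O(U^{-\varepsilon}).
\end{equation}

We first show that for any sequence satisfying~\eqref{eq_sequence}, with
integers $H$, there is a fixed integer $c\ne0$ such that $D\mid cH$ along a
subsequence. We use induction on $d$. For $d=0$ we have $\theta=0$, so
eventually $H=0$. For $d\ge1$ put
\[
J=\max_ij_i,\qquad x_0=Hq^J,\qquad x_i=Dh_iq^{J-j_i}\quad(1\le i\le d).
\]
Eventually $\max_i|x_i|\le U^3$. Take $L_{0,\infty}(x)=x_1+\dots+x_d-x_0$,
and $L_{i,v}(x)=x_i$ in all other cases. We have
$|L_{0,\infty}(x)|=q^J|D\theta-H|$ and $|x_0|_2|x_0|_3\le q^{-J}$, while
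$|x_i|\,|x_i|_2|x_i|_3\le|h_i|$ for $i\ge1$. So the double product in the
subspace theorem is at most
\[
|D\theta-H|\,|h_1\cdots h_d|\le U^{-\varepsilon+o(1)}.
\]
The theorem, with $\kappa=\varepsilon/4$, gives fixed integers $c_i$, not
all zero, such that $c_0x_0+\dots+c_dx_d=0$ along a subsequence. If
$c_0\ne0$, then $D\mid c_0Hq^J$, and we take $c=c_0$. If $c_0=0$, we may
assume that $c_d\ne0$. Then
\[
c_d\theta=\sum_{i=1}^{d-1}(c_d-c_i)h_iq^{-j_i},
\]
and the induction hypothesis applies to $c_d\theta$ and $c_dH$.

It remains to remove the factor $c$. Let
$\ell=\lfloor\frac{\varepsilon}{2d}\log_qU\rfloor$. One of the intervals
$(k\ell,(k+1)\ell]$, $0\le k\le d$, contains no $j_i$. For this $k$ we have
$q^{k\ell}\le U^{\varepsilon/2}$, and so
\[
\|q^{k\ell}H/D\|\le\|q^{k\ell}\theta\|+O(U^{-\varepsilon/2})
\le q^{-\ell}\sum_i|h_i|+O(U^{-\varepsilon/2})=o(1).
\]
Along our subsequence the left side is a multiple of $1/c$, so it eventually
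vanishes. Then $D\mid H$, a contradiction.
\end{proof}

A \emph{$d$-pattern in base $q$} is the set of all integers $u\ge0$ whose
base-$q$ digits take prescribed values on a given union of at most $d$
finite intervals of indices. The intervals may have any lengths and
positions.

\begin{lemma}\label{lem_patterns}
For $d\ge1$ and $0<\varepsilon<1$ there is $\delta>0$ such that
\[
\PP_{U,D,a}(\mathcal E)=\PP_U(\mathcal E)+O(U^{-\delta})
\]
uniformly for all $d$-patterns $\mathcal E$ in base $q$, all powers
$D\le U^{1-\varepsilon}$ of $p$, and all integers $a$.
\end{lemma}

\begin{proof}
Let $U$ be large, $0\le a<D$, and
$M=\lfloor U/D\rfloor\ge U^\varepsilon/2$. Shortening the range of $u$ to
$[0,DM)$ changes both probabilities by $O(U^{-\varepsilon})$. We write
$\EE_a$ and $\EE$ for the averages over the residue class and over all
integers in this shorter range.

Let $\delta_0\le\varepsilon/2$ be an exponent given by
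Lemma~\ref{lem_sparse} for $d$ and $\varepsilon/2$, and let $\theta$ be as
in~\eqref{eq_sparse}, with $|h_i|\le U^{\delta_0}$. We have
\[
\EE_a\e(\theta u)=\e(\theta a)\cdot\frac1M\sum_{0\le m<M}\e(D\theta m).
\]
If $\|D\theta\|>U^{-\varepsilon/2}$, the second factor is
$O(U^{-\varepsilon/2})$. Otherwise the first factor is
$1+O(U^{-\varepsilon/2})$, by Lemma~\ref{lem_sparse}. In both cases the
product is independent of $a$ up to $O(U^{-\varepsilon/2})$. Since $\EE$ is
the mean of the $\EE_a$, we obtain
\begin{equation}\label{eq_characters}
\EE_a\e(\theta u)=\EE\e(\theta u)+O(U^{-\delta_0}).
\end{equation}

We pass to patterns by smoothing. Digits of index $j$ with $q^j\ge U$ vanish
in our range, so we may assume that none of them is prescribed. Then
$\mathcal E$ is given by at most $d$ conditions
\[
(u+\tfrac12)q^{-j_i}\in I_i\pmod 1,
\]
where $q^{j_i}\le qU$ and $I_i$ is a proper arc of $\mathbb R/\ZZ$ with
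endpoints in $q^{-j_i}\ZZ$. For $0<\Delta<1$ put
\[
f_i^-(y)=\min\Bigl(1,\frac{\dist(y,I_i^c)}\Delta\Bigr),\quad
f_i^+(y)=\max\Bigl(0,1-\frac{\dist(y,I_i)}\Delta\Bigr),\quad
f^\pm(u)=\prod_if_i^\pm\bigl((u+\tfrac12)q^{-j_i}\bigr).
\]
Then $f^-\le\mathbf 1_{\mathcal E}\le f^+$. Owing to the shift by $\frac12$,
the point $(u+\frac12)q^{-j_i}$ is within $\Delta$ of a given endpoint for
at most $4\Delta q^{j_i}$ residues $u$ modulo $q^{j_i}$. Each residue class
has density $O(q^{-j_i})$ in $[0,DM)$. Hence $\EE(f^+-f^-)\ll\Delta$.

The functions $f_i^\pm$ are continuous and consist of $O(1)$ linear pieces
of slope $O(1/\Delta)$, so their $h$-th Fourier coefficients are
$O(\Delta^{-1}(1+h^2)^{-1})$. Multiplying out, we write $f^\pm(u)$ as a
series in the functions $\e(\theta u)$, $\theta=\sum_ih_iq^{-j_i}$. The
absolute values of its coefficients have sum $O(\Delta^{-d})$, and those
with $\max_i|h_i|>U^{\delta_0}$ contribute $O(\Delta^{-d}U^{-\delta_0})$.
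Therefore~\eqref{eq_characters} gives
\[
\EE_af^\pm=\EE f^\pm+O(\Delta^{-d}U^{-\delta_0})
=\EE\mathbf 1_{\mathcal E}+O(\Delta+\Delta^{-d}U^{-\delta_0}).
\]
The lemma follows on taking $\delta=\delta_0/(d+1)$ and $\Delta=U^{-\delta}$.
\end{proof}

\section{Proof of Proposition~\ref{prp_decay}}\label{sec_decay}

We may assume that $M$ is large. It suffices to prove, for each
$q\in\{2,3\}$, that
\begin{equation}\label{eq_goal}
\EE\e(t_2X_2+t_3X_3)\ll\exp\bigl(-c\,\|(q-1)t_q\|^2\log M\bigr),
\end{equation}
and to take the geometric mean of the two bounds. So fix $q$.

Let $\rho=\lfloor\eta\log_3M\rfloor$, where $\eta=\eta(C)>0$ is chosen in
the next lemma. We cut the expansion in base $b\in\{2,3\}$ into
\emph{windows} of $\rho$ digits,
\[
w_{b,j}(u)=\lfloor u/b^{j\rho}\rfloor\bmod b^\rho\qquad(j\ge0),
\]
and put $w_{b,-1}=0$. The cancellation will come from the two lowest windows
in base $q$. The next lemma allows us to alter these while any one of the
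other windows stays fixed.

\begin{lemma}\label{lem_shifts}
There is $\eta=\eta(C)\in(0,1/12]$ with the following property for large
$M$. Let $b\in\{2,3\}$ and $j\ge0$, with $j\ge2$ if $b=q$. Then there are a
set $\mathcal B$ of $O(2^{-\rho}M)$ integers and, for each $0\le h<q^\rho$,
an integer $0\le r(h)<3\sqrt M$ such that $A_qr(h)\equiv h\bmod q^{2\rho}$
and
\[
w_{b,j}\bigl(u_b(m+r(h))\bigr)=w_{b,j}\bigl(u_b(m)\bigr)
\qquad(0\le m<2M,\ m\notin\mathcal B).
\]
\end{lemma}

\begin{proof}
We shall apply Lemma~\ref{lem_patterns} in base $b$, with $d=2$ and with
$\sqrt M\le U\le M^{C+2}$ and $D\le UM^{-1/3}$. Thus
$\varepsilon=1/(3C+6)$ is admissible, and the error is $O(M^{-\delta/2})$
for some $\delta=\delta(C)>0$. Take $\eta=\min(\delta/10,1/12)$. Then this
error is $o(3^{-4\rho})$, and $q^{2\rho}\le M^{1/6}$.

Let $V$ be a power of $b$ in $[A_b\sqrt M,3A_b\sqrt M)$. We look for
$0\le v<V$ with $w_{b,j-1}(v)=w_{b,j}(v)=0$ and the following further
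properties.
\begin{itemize}
\item If $b=q$, we require that the lowest $2\rho$ digits of $v$ are those
of $h$, and that $v\equiv0\bmod A_q$. The digit conditions are compatible,
because $h<q^\rho$ and $j\ge2$.
\item If $b=p$, we require that $v\equiv A_ph'\bmod A_pq^{2\rho}$, where
$h'$ solves $A_qh'\equiv h\bmod q^{2\rho}$.
\end{itemize}
Under $\PP_V$ the digits of index below $\log_bV$ are independent and
uniform, and the others vanish. So in both cases the digit conditions define
a $2$-pattern of probability at least $3^{-4\rho}$. The modulus of the
congruence is a power of the prime other than $b$, and is at most
$VM^{-1/3}$. Hence $v$ exists by Lemma~\ref{lem_patterns}, and $r(h)=v/A_b$
has the required size and residue.

We have $u_b(m+r(h))=u_b(m)+v$. Adding $v$ can change window $j$ only if a
carry runs through all of window $j-1$, and this requires
$w_{b,j-1}(u_b(m))=b^\rho-1$. Let $\mathcal B$ be the set of $0\le m<2M$
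with this property; it is empty if $j=0$. For $j\ge1$ and any $U$ we have
$\PP_U(w_{b,j-1}=b^\rho-1)\le b^{-\rho}$, since lowering this window to any
other value keeps an integer in $[0,U)$. Lemma~\ref{lem_patterns}, with
$U=2A_bM$ and $D=A_b$, gives $\#\mathcal B\ll2^{-\rho}M$.
\end{proof}

For $\tau=1/2$, the next lemma is the estimate of Babai, Nisan and
Szegedy~\cite{BNS} for the generalized inner product. Their method works
for every $\tau$.

\begin{lemma}\label{lem_inner}
Let $x_1,\dots,x_Q$ be independent and uniform in $\{0,1\}^\nu$, with
coordinates $x_{ik}$. For $1\le i\le Q$, let $\phi_i$ be a function of these
vectors that does not depend on $x_i$, with $|\phi_i|\le1$. Then, for real
$\tau$,
\[
\biggl|\EE\e\Bigl(\tau\sum_kx_{1k}\cdots x_{Qk}\Bigr)\phi_1\cdots\phi_Q\biggr|
\le\exp\bigl(-4^{-Q}\|\tau\|^2\nu\bigr).
\]
\end{lemma}

\begin{proof}
Average over $x_1$ first, and apply the Cauchy--Schwarz inequality to the
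average over the other variables. This removes $\phi_1$ and replaces $x_1$
in the phase by $x_1-x_1'$, where $x_1'$ is an independent copy. Every other
$\phi_i$ becomes a product of two factors, which is still bounded by $1$ and
free of $x_i$. Repeating this for $x_2,\dots,x_Q$, we bound the $2^Q$-th
power of the left side by
\[
\EE\e\Bigl(\tau\sum_k\prod_{i=1}^Q(x_{ik}-x_{ik}')\Bigr)
=\bigl(1-2^{-Q}(1-\cos2\pi\tau)\bigr)^\nu.
\]
Indeed, the $\nu$ products are independent, and each is $1$ or $-1$ with
probability $2^{-Q-1}$ each, and $0$ otherwise. Finally,
$1-\cos2\pi\tau\ge\|\tau\|^2$.
\end{proof}

\begin{proof}[Proof of~\eqref{eq_goal}]
For $0\le m<2M$ we have $u_b(m)<2M^{C+1}$, so only boundedly many windows
can be nonzero. In this range we may therefore write
\[
F(m):=\e\bigl(t_2s_2(u_2(m))+t_3s_3(u_3(m))\bigr)
=G(u_q(m))\,F_1(m)\cdots F_Q(m).
\]
Here $Q\ge2$ depends only on $C$, we have put
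$G(u)=\e(t_qs_q(u\bmod q^{2\rho}))$, and each $F_i(m)$ equals
$\e(t_bs_b(w_{b,j}(u_b(m))))$ for one pair $(b,j)$ as in
Lemma~\ref{lem_shifts}. Let $r_i(\cdot)$ and $\mathcal B_i$ be the shifts
and the exceptional set belonging to this pair.

\medskip\noindent\textbf{Shifting.}
Put $T=Q+2$ and $n=\lfloor\rho/T\rfloor\gg\log M$. For independent uniform
vectors $x_i=(x_{ik})_{0\le k<n}\in\{0,1\}^n$, $1\le i\le Q$, let
\[
h_i=\sum_{0\le k<n}x_{ik}\,q^{kT+i}<q^\rho,\qquad
h=\sum_{i=1}^Qh_i,\qquad r=\sum_{i=1}^Qr_i(h_i)<3Q\sqrt M\le M.
\]
For fixed $x$, replacing $m$ by $m+r$ changes the mean of $F$ on $[0,M)$ by
$O(M^{-1/2})$. By Lemma~\ref{lem_shifts} we have
$F_i(m+r)=F_i(m+r-r_i(h_i))$ unless $m+r-r_i(h_i)\in\mathcal B_i$. Moreover
$G(u_q(m+r))=G(z+h)$, where $z=u_q(m)\bmod q^{2\rho}$. Averaging over $x$,
we get
\begin{equation}\label{eq_shifted}
\EE_mF(m)=\EE_m\,\EE_x\,G(z+h)\prod_{i=1}^QF_i\bigl(m+r-r_i(h_i)\bigr)
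+O(2^{-\rho}).
\end{equation}
The $i$-th factor of the product does not depend on $x_i$.

\medskip\noindent\textbf{Computing the carries.}
Fix $m$. Call $k\in\{0,\dots,n-1\}$ \emph{good} if the base-$q$ digits of
$z$ are as in the following table, which also shows the carries in the
addition of $z$ and $h$.
\[
\begin{array}{l|cccccc}
\text{index}&kT&kT+1&kT+2&\cdots&kT+Q&kT+Q+1\\\hline
\text{digit of }z&0&q-1&q-2&\cdots&q-2&0\\
\text{digit of }h&0&x_{1k}&x_{2k}&\cdots&x_{Qk}&0\\
\text{outgoing carry}&0&x_{1k}&x_{1k}x_{2k}&\cdots&x_{1k}\cdots x_{Qk}&0
\end{array}
\]
The first and last columns absorb any incoming carry. So for good $k$ the
bits $x_{1k},\dots,x_{Qk}$ affect only the digits of $z+h$ with indices
$kT+1,\dots,kT+Q+1$. As each carry lowers the digit sum by $q-1$, these
digits add up to a constant plus
\[
\sum_{i=1}^Qx_{ik}-(q-1)\sum_{i=1}^Qx_{1k}\cdots x_{ik}.
\]
Now fix the bits $x_{ik}$ for all $k$ that are not good. Every monomial
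above except $x_{1k}\cdots x_{Qk}$ is free of some $x_i$, so its
contribution to $G(z+h)$ can be moved into the $i$-th factor of the product
in~\eqref{eq_shifted}. Lemma~\ref{lem_inner}, with $\tau=-(q-1)t_q$, then
shows that the average over $x$ in~\eqref{eq_shifted} has modulus at most
$\exp(-\beta\nu(z))$. Here $\beta=4^{-Q}\|(q-1)t_q\|^2\le1$, and $\nu(z)$
is the number of good $k$.

\medskip\noindent\textbf{Counting the good blocks.}
Since $A_q$ is coprime to $q$ and $q^{2\rho}\le M$, each value of $z$ occurs
with probability at most $2q^{-2\rho}$. For uniform $z$, the indices $k$ are
good independently, each with probability $q^{-T}$. Hence
\[
\EE_m\exp(-\beta\nu(z))
\le2\bigl(1-q^{-T}(1-\exp(-\beta))\bigr)^n
\le2\exp\bigl(-\tfrac12q^{-T}\beta n\bigr).
\]
As $n\gg\log M$ and $\rho\gg\log M$, this term and the error
in~\eqref{eq_shifted} both satisfy~\eqref{eq_goal} for a small enough
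$c=c(C)>0$.
\end{proof}

\section{Proof of Proposition~\ref{prp_clt}}\label{sec_clt}

We first prove a central limit theorem in one base. Its uniformity in the
residue class will give the independence of the two bases.

\begin{lemma}\label{lem_clt}
Fix $0<\varepsilon<1$, and let $u$ have distribution $\PP_{U,D,a}$, where
$D\le U^{1-\varepsilon}$ is a power of $p$. As $U\to\infty$, each moment of
$(s_q(u)-\mu_q(U))/\sigma_q(U)$, and each value of its characteristic
function, tends to that of the standard normal law, uniformly in $D$
and $a$.
\end{lemma}

\begin{proof}
By the method of moments, applied along arbitrary sequences of parameters,
it suffices to treat the moments.

The case $D=1$ is classical, and we recall the argument. Let
$L=\lfloor\log_qU\rfloor$, and let $j$ be the highest index at which the
digits of $u$ and $U$ differ. Then $\PP(L-j=k)\le q^{1-k}$. Given $j$, the
lowest $j$ digits of $u$ are independent and uniform. Adding $L-j$ new
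independent uniform digits to them, we obtain a sum $Z$ of $L$ independent
uniform digits with $|s_q(u)-Z|\le(q-1)(L-j+1)$. So every absolute moment of
$s_q(u)-Z$ is bounded. The claim now follows from H\"older's inequality and
the convergence of moments in the central limit theorem for $Z$.

For general $D$, expand $(s_q(u)-\mu_q(U))^d$ into products of digits. On
$[0,U)$ this gives a linear combination of indicator functions of
$d$-patterns, and the absolute values of the coefficients have sum
$O((\log U)^d)$. By Lemma~\ref{lem_patterns}, the means under $\PP_{U,D,a}$
and $\PP_U$ differ by $O(U^{-\delta}(\log U)^d)=o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp_clt}]
Name the bases so that $A_p\le2$. Fix $0<\gamma<1$, and let $B$ be the
largest power of $p$ not exceeding $M^{1-\gamma}$. We show that $m\bmod B$
nearly determines $X_p^*$, and that it has no effect on the limit law of
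$X_q^*$.

Put $v=\lfloor u_p(m)/B\rfloor$ and $V=\lceil A_pM/B\rceil\asymp M^\gamma$.
Since $X_p=s_p(u_p(m)\bmod B)+s_p(v)$, we have
\[
X_p^*=Y+W,\qquad W=\frac{s_p(v)-\mu_p(V)}{\sigma_p(A_pM)},
\]
where $Y$ depends only on $m\bmod B$. The integer $v$ lies in $[0,V)$ and
takes each value with probability at most $B/M\le3/V$. The second moment in
Lemma~\ref{lem_clt}, in base $p$ and with $D=1$, therefore gives
\begin{equation}\label{eq_top}
\EE W^2\ll\frac{\log V}{\log M}\ll\gamma
\end{equation}
for large $M$, with absolute implied constants.

Conditionally on $m\bmod B$, the integer $u_q(m)$ has distribution
$\PP_{U,D,a}$ for some $a$, where $U=A_qM$ and $D=A_qB$. This $D$ is a power
of $p$, and $U/D\ge M^\gamma\ge U^{\gamma/(C+1)}$. By Lemma~\ref{lem_clt},
\[
\EE\bigl(\exp(\ii\xi_qX_q^*)\bigm|m\bmod B\bigr)=\exp(-\xi_q^2/2)+o(1),
\]
uniformly in the residue. Using~\eqref{eq_top} to pass from $X_p^*$ to $Y$
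and back, we find
\begin{align*}
\EE\exp(\ii\xi_qX_q^*+\ii\xi_pX_p^*)
&=\EE\exp(\ii\xi_qX_q^*+\ii\xi_pY)+O(|\xi_p|\sqrt\gamma)\\
&=\exp(-\xi_q^2/2)\,\EE\exp(\ii\xi_pX_p^*)+O(|\xi_p|\sqrt\gamma)+o(1).
\end{align*}
Lemma~\ref{lem_clt} in base $p$, with $U=A_pM$ and $D=A_p$, shows that the
last expectation tends to $\exp(-\xi_p^2/2)$. All estimates are uniform in
the range~\eqref{eq_range}. Letting $M\to\infty$ and then $\gamma\to0$
proves the proposition, and with it Theorem~\ref{thm_main}.
\end{proof}

\end{document}
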